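\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\rf}[1]{(\ref{#1})}
\def\half{\tfrac12}
\def\LL{{\cal L}} \def\MM{{\cal M}} \def\NN{{\cal N}} \def\EE{{\cal E}}
\def\PP{{\cal P}} \def\FF{{\cal F}} \def\VV{{\cal V}} \def\Sp{{\cal S}}
\def\ah{{\hat a}} \def\bh{{\hat b}}
\def\Ah{{\hat A}} \def\Bh{{\hat B}} \def\Ch{{\hat C}}
\def\tsf{{\sf t}} \def\nsf{{\sf n}} \def\Hsf{{\sf H}}
\def\Wb{\bar W} \def\eb{\bar e} \def\alb{\bar\alpha}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Mixed-symmetry fields in AdS: ladder operators and

\medskip
decoupled equations in modified de Donder gauge}

\vspace{1cm}
{\bf Abstract}
\end{center}

Bosonic massless and massive fields with an arbitrary Young diagram are studied
in the Poincar\'e patch of $AdS_{d+1}$, $d\geq 3$. For all such fields in the
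unitary range we find ladder operators in closed form. They give a local, real,
gauge invariant and $so(d,2)$ invariant action with manifest boundary
Poincar\'e symmetry. We find a modified de Donder gauge in which the equations
of motion decouple completely. Every component obeys a Bessel equation of index
$E_0-d/2+n$, where $E_0$ is the lowest energy and $n$ is an integer. Such a
gauge was previously known for totally symmetric fields. We prove that
solutions modulo gauge transformations have positive norm and realize the
required representation of the conformal algebra. The same formulas diagonalize
the AdS mass operator of the BRST-BV and light-cone approaches for every Young
diagram.

\section{Introduction}

Computations in the AdS/CFT correspondence \cite{Maldacena} start from
solutions of free field equations in the Poincar\'e patch. For fields with spin
these equations are coupled in the usual covariant gauges. Metsaev \cite{M08}
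removed this difficulty for totally symmetric massless fields. His modification
of the de Donder gauge, combined with an algebraic change of variables, leaves
one Bessel equation for each component and keeps the boundary Poincar\'e
symmetry manifest. The result was extended to totally symmetric massive fields
\cite{M09} and has been applied to holography \cite{Appl}. For $d\geq4$,
however, a generic field in $AdS_{d+1}$ has mixed symmetry.%
\footnote{Equations and unitarity bounds for massless mixed-symmetry fields were
found in Ref.\cite{M95}. For Lagrangians in other formulations see
Refs.\cite{BMV,ASV,Zin,RM}. Actions for arbitrary symmetry type were obtained by
radial reduction in Ref.\cite{BS}.}

The work closest to ours is Ref.\cite{M26}. It expresses the BRST-BV Lagrangian
for any symmetry type through a matrix, the AdS mass operator, whose ingredients
must obey nonlinear defining equations. The cases worked out there are the
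totally symmetric and continuous-spin fields. To decouple the equations of
motion one has to diagonalize this matrix, and to obtain a real action one needs
a scalar product for which it is symmetric. To our knowledge, this has not been
achieved for a general Young diagram, even in the light-cone gauge.%
\footnote{In the light-cone gauge, an AdS mass operator for massive fields of
arbitrary symmetry appears in Ref.\cite{M99}. Decoupled equations for
mixed-symmetry fields in $AdS_5$ were obtained in Refs.\cite{AdS5}. See also
Ref.\cite{M21} for mixed-symmetry continuous-spin fields and Ref.\cite{M26b} for
the latest form of the general light-cone formalism.}
We solve this problem for all unitary bosonic massless and massive fields in
$AdS_{d+1}$, $d\geq3$. We obtain three results.

i) We find the ladder operators and the scalar product for an arbitrary Young
diagram. One formula covers all diagrams, dimensions and masses. The resulting
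Lagrangian is of second order in derivatives, and we prove its gauge and
$so(d,2)$ invariance.

ii) We find a first-order gauge condition that respects the boundary Poincar\'e
symmetry and leads to {\it decoupled Bessel equations for all components}. For a
one-row massless field it is the gauge of Ref.\cite{M08}.

iii) We determine the positive-frequency solutions modulo gauge
transformations, the action of $so(d,2)$ on them, and their norm. The norm is
positive and coincides with the one defined by the CFT two-point function.

We use the $osp$ form of free Lagrangians due to Siegel and Zwiebach \cite{SZ},
which was adapted to the Poincar\'e patch in Refs.\cite{M15,M26}. The new
ingredients are the operators $\Wb^\ah$ and $U$ and the scalar product in
\rf{Wdef}--\rf{form}.

\section{Lagrangian and gauge transformations}

A field is labelled by its lowest energy $E_0$ and a Young diagram
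$Y=(h_1,\ldots,h_r)$ with $1\leq r\leq d/2$ rows. We put $h_{r+1}=0$ and denote
by $\ell$ the number of rows of length $h_1$. The $so(d,2)$ representation
$D(E_0,Y)$ is unitary when \cite{M95,Unit}
\begin{equation}\label{range}
\kappa\equiv E_0-\frac d2\ \geq\ \kappa_0\equiv h_1-\ell-1+\frac d2\,.
\end{equation}
The field is massless for $\kappa=\kappa_0$ and massive for $\kappa>\kappa_0$.
We exclude only the singletons, $\kappa=\kappa_0$ with $\ell=d/2$, which have no
local bulk degrees of freedom. In all other cases $\kappa>h_1-1$. For $r=d/2$,
$Y$ stands for the $O(d)$ representation, which contains both chiralities.

{\it Field content}. We use creation operators $\alpha_i^a$, $\alpha_i^z$,
$\zeta_i$ and anticommuting creation operators $\alpha_i^\sigma$, where
$i=1,\ldots,r$ and $\sigma=\pm$ is an $sp(2)$ index. Indices are combined as
$\ah=(a,\sigma)$ and $\Ah=(\ah,z)$; see Appendix A. Let $T$ be the
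finite-dimensional space of real Fock vectors $\psi$ satisfying
\begin{gather}
\tsf_{ij}\psi=0\,,\qquad \nsf_{ij}\psi=\delta_{ij}h_i\psi\quad(i\leq j)\,,
\label{Tdef}\\
\tsf_{ij}\equiv\alb_i^\Ah\alb_{j\Ah}-\bar\zeta_i\bar\zeta_j\,,\qquad
\nsf_{ij}\equiv\alpha_i^\Ah\alb_{j\Ah}+\zeta_i\bar\zeta_j\,.
\end{gather}
These constraints commute with the $osp(d,1|2)$ generators $M^{\Ah\Bh}$ and with
the vector $X^\Ah$,
\begin{equation}
M^{\Ah\Bh}=\alpha_i^\Ah\alb_i^\Bh-(-)^{\Ah\Bh}\alpha_i^\Bh\alb_i^\Ah\,,\qquad
X^\Ah=\alpha_i^\Ah\bar\zeta_i+\zeta_i\alb_i^\Ah\,.
\end{equation}
Under $osp(d,1|2)$ the space $T$ splits into traceless tensors of shapes
$\lambda$ (Appendix B),
\begin{equation}\label{branch}
T=\bigoplus_\lambda T_\lambda\,,\qquad h_i\geq\lambda_i\geq h_{i+1}\,.
\end{equation}
The operator $H\equiv X^z$ is diagonalizable on $T$, with integer eigenvalues
between $-h_1$ and $h_1$. We define
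\begin{gather}
\nu\equiv\kappa+H\,,\qquad F^\ah\equiv\half(X^\ah+M^{\ah z})\,,\qquad
\Sigma\equiv F^\ah F_\ah\,,
\\
W^\ah\equiv\half(X^\ah-M^{\ah z})\,,\qquad
\Wb^\ah\equiv F^\ah+\Bigl[\frac1{\nu+1}\Sigma\,,\,W^\ah\Bigr]\,,
\label{Wdef}\\
U\equiv\sum_{k\geq0}f_k(\nu)\Sigma^k\,,\qquad
f_k(\nu)\equiv\frac1{k!\,(\nu+k)_k}\,,
\label{Udef}
\end{gather}
where $(x)_k=x(x+1)\cdots(x+k-1)$. The operator $W^\ah$ raises $\nu$ by one,
while $F^\ah$ and $\Wb^\ah$ lower it by one. Hence the sum in \rf{Udef} is
finite and $U$ is invertible. No denominator vanishes, because
$\nu\geq\kappa-h_1>-1$.

Our scalar product is built from the Fock product $(\,,)$ as
\begin{equation}\label{form}
\langle\psi,\psi'\rangle\equiv(U\psi,\NN U\psi')\,,\qquad
\NN|_{T_\lambda}=\NN_\lambda\equiv\prod_{(i,j)\in Y/\lambda}
\frac{\kappa-c_{ij}}{\kappa+c_{ij}}\,,\qquad c_{ij}\equiv j-i-1+\frac d2\,.
\end{equation}
The product runs over the boxes removed from $Y$, with $i$ the row and $j$ the
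column. For these boxes $0\leq c_{ij}\leq\kappa_0$, and $c_{ij}=\kappa_0$ only
for the box $(\ell,h_\ell)$. Thus all $\NN_\lambda$ are positive for a massive
field. For a massless field $\NN_\lambda$ is positive if $\lambda_\ell=h_\ell$
and zero otherwise.

In Appendix B we prove the three relations on which the construction rests:
\begin{gather}
U^{-1}M^{\ah z}U=\Wb^\ah-W^\ah\equiv L^\ah\,,
\label{key1}\\
U\nu^2U^{-1}=\kappa^2+C_d-2C_{d-1}+C_{d-2}+2B^z\,,\qquad
B^\Ah\equiv\kappa X^\Ah-\half[C_{d-1},X^\Ah]\,,
\label{key2}\\
\nu^\dagger=\nu\,,\qquad W^{\ah\dagger}=\Wb^\ah\,,\qquad
M^{\ah\bh\dagger}=-M^{\ah\bh}\,.
\label{key3}
\end{gather}
Here $C_N$ are the Casimir operators \rf{Cas}, and $\dagger$ refers to
\rf{form}. By \rf{key3}, the subspace $T_{null}=U^{-1}\ker\NN$ of vectors
orthogonal to all of $T$ is invariant under $\nu$, $W^\ah$, $\Wb^\ah$,
$M^{\ah\bh}$. These operators therefore act on the quotient
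$\Sp\equiv T/T_{null}$, where the scalar product is nondegenerate. For a massive
field $\Sp=T$. Our field is an $sp(2)$ singlet in $\Sp$,
\begin{equation}
\phi(x,z)\in\Sp\,,\qquad M^{\sigma\tau}\phi=0\,.
\end{equation}
Its expansion in the oscillators gives a finite set of ordinary real
$so(d-1,1)$ tensor fields.

{\it Lagrangian}. The action is $S=\int d^dx\,dz\,\LL$, with
\begin{gather}
\LL=\half\langle\phi,(\Box-\MM^2)\phi\rangle
+\half\langle Q^+\phi,Q^-\phi\rangle\,,
\label{Lag}\\
\MM^2\equiv-\partial_z^2+\frac1{z^2}\Bigl(\nu^2-\frac14\Bigr)\,,\qquad
Q^\ah\equiv M^{\ah b}\partial_b+e^\ah+\eb^\ah\,,
\\
e^\ah\equiv W^\ah\Bigl(-\partial_z+\frac{\nu+\half}z\Bigr)\,,\qquad
\eb^\ah\equiv\Bigl(\partial_z+\frac{\nu+\half}z\Bigr)\Wb^\ah\,.
\label{ladder}
\end{gather}
We add three remarks.

\noindent i) By \rf{key1}, $[L^\ah,L^\bh\}=-M^{\ah\bh}$. Separating the terms
that shift $\nu$ by $2$, $-2$ and $0$ gives
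\begin{equation}\label{Walg}
[W^\ah,W^\bh\}=0\,,\qquad[\Wb^\ah,\Wb^\bh\}=0\,,\qquad
[W^\ah,\Wb^\bh\}+[\Wb^\ah,W^\bh\}=M^{\ah\bh}\,.
\end{equation}
ii) The radial factors in the ladder operators \rf{ladder} factorize $\MM^2$.
Thus $e^\ah$ and $\eb^\ah$ commute with $\MM^2$, and
\begin{equation}\label{ee}
\eb^\ah e^\bh=\Wb^\ah W^\bh\MM^2\,,\qquad
e^\ah\eb^\bh=W^\ah\Wb^\bh\MM^2\,,\qquad
e^\ah+\eb^\ah=L^\ah\partial_z-\frac1{2z}[\nu^2,L^\ah]\,.
\end{equation}
iii) For spin one, $T$ is spanned by $(\zeta-\alpha^z)/\sqrt2$, $\alpha^\ah$ and
$(\zeta+\alpha^z)/\sqrt2$, with $\nu=\kappa-1,\kappa,\kappa+1$. The two scalars
have squared norms $\kappa/(\kappa+\kappa_0)$ and $(\kappa-\kappa_0)/\kappa$.
The second scalar drops out at the massless point.

{\it Gauge symmetries}. Let the parameters $\xi^\sigma(x,z)\in\Sp$ form an
$sp(2)$ doublet. The action is invariant under
\begin{equation}\label{gauge}
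\delta\phi=\half Q^\sigma\xi_\sigma=\half(Q^-\xi^+-Q^+\xi^-)\,.
\end{equation}
To prove this, put $\Box_\nu\equiv\Box-\MM^2$. Relations \rf{Walg}, \rf{ee},
\rf{vec} give
\begin{equation}\label{QQ}
[Q^\ah,\Box_\nu]=0\,,\qquad\{Q^\sigma,Q^\tau\}=-M^{\sigma\tau}\Box_\nu\,,\qquad
\{M^{\sigma a},Q^\tau\}=-\eta^{\sigma\tau}Q^a-M^{\sigma\tau}\partial^a\,.
\end{equation}
By \rf{key3}, $Q^\ah$ and $\Box_\nu$ are symmetric under the integral. The
equations of motion are therefore
\begin{equation}\label{eom}
\EE\phi\equiv(\Box_\nu+Q^+Q^-)\phi=(\Box_\nu-Q^-Q^+)\phi=0\,.
\end{equation}
For a singlet we have $Q^+Q^+\phi=0$ and $M^{+-}Q^+\phi=-Q^+\phi$. Then
\rf{QQ} gives $Q^+Q^-Q^+\phi=\Box_\nu Q^+\phi$, so $Q^+\EE\phi=0$ identically.
By $sp(2)$ covariance $Q^-\EE\phi=0$ as well. Hence
$\delta S=\int\langle\delta\phi,\EE\phi\rangle=0$.

\section{Global $so(d,2)$ invariance}

In the conformal basis, the generators act on $\phi$ as
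\begin{gather}
P^a=\partial^a\,,\qquad J^{ab}=x^a\partial^b-x^b\partial^a+M^{ab}\,,\qquad
D=x\partial+z\partial_z+\frac{d-1}2\,,
\\
K^a=-\half(x^2+z^2)\partial^a+x^aD+M^{ab}x_b+zL^a\,.
\label{K}
\end{gather}
To see that they form $so(d,2)$, introduce
\begin{equation}\label{Phi}
\Phi\equiv z^{\frac{d-1}2}U\phi\,.
\end{equation}
By \rf{key1}, the generators act on $\Phi$ as the AdS isometries act on
$so(d,1)$ tensors in the frame $dx^A/z$. In particular, $K^a$ becomes
$-\half x^Bx_B\partial^a+x^ax^B\partial_B+M^{aB}x_B$.

The Poincar\'e and dilatation invariance of the action is manifest. For the
conformal boosts we need two commutators,
\begin{gather}
[\Box_\nu,K^a]=2x^a\Box_\nu+2Q^a\,,
\label{BoxK}\\
[Q^\sigma,K^a]=x^aQ^\sigma+\Gamma^{\sigma a}\,,\qquad
\Gamma^{\sigma A}\equiv M^{\sigma A}+M^{\sigma\tau}M_\tau{}^A\,.
\label{QK}
\end{gather}
The commutator of $\Box+\partial_z^2$ with $K^a$ is
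$2x^a(\Box+\partial_z^2)+2M^{ab}\partial_b+2L^a\partial_z$. The $1/z^2$ term
contributes $2x^a$ times itself and $-[\nu^2,L^a]/z$. With \rf{ee} this proves
\rf{BoxK}.

To prove \rf{QK}, we use \rf{key1}, \rf{key2} and \rf{CV} to find
\[
-\half U[\nu^2,L^\ah]U^{-1}
=B^\ah-M^{\ah\bh}M_\bh{}^z+\frac{d-3}2M^{\ah z}\,.
\]
It follows that for any $\Sp$-valued $\phi$, singlet or not,
\begin{equation}\label{cov}
z^{\frac{d+1}2}UQ^\sigma\phi=({\bf Q}^\sigma-\Gamma^{\sigma z})\Phi\,,\qquad
{\bf Q}^\sigma\equiv M^{\sigma A}D_A+B^\sigma\,,
\end{equation}
where $D_A=z\partial_A+M^z{}_A$ is the AdS covariant derivative. The operator
${\bf Q}^\sigma$ is covariant, so it commutes with the isometries. The
commutator of $zQ^\sigma$ with $K^a$ is thus
$-[\Gamma^{\sigma z},M^{aB}x_B]=z\Gamma^{\sigma a}$. Since $[z,K^a]=-x^az$, we
obtain \rf{QK}.

We can now vary the action by $\delta\phi=K^a\phi$. The operator $K^a+x^a$ is
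antisymmetric under the integral. By \rf{BoxK}, the first term in \rf{Lag}
contributes $\int\langle\phi,Q^a\phi\rangle$. On singlets \rf{vec} gives
$\Gamma^{\sigma A}=-2M^{\sigma A}$, so that
\begin{equation}\label{breaks}
Q^\sigma K^a\phi=(K^a+x^a)Q^\sigma\phi-2M^{\sigma a}\phi\,.
\end{equation}
The second term in \rf{Lag} therefore contributes
\[
\int\langle\phi,(M^{+a}Q^--Q^+M^{-a})\phi\rangle
=\int\langle\phi,\{M^{+a},Q^-\}\phi\rangle=-\int\langle\phi,Q^a\phi\rangle\,.
\]
In the first step we used that $(Q^+M^{-a}+Q^-M^{+a})\phi$ belongs to a triplet
and is orthogonal to $\phi$. The two contributions cancel.

The boosts also map gauge transformations to gauge transformations,
$K^aQ^\sigma\xi_\sigma=Q^\sigma(K^a-x^a)\xi_\sigma$. Indeed, by \rf{QK} the two
sides differ by $M^{\sigma\tau}M_\tau{}^a\xi_\sigma$. This is a singlet lying in
the image of the $sp(2)$ generators, so it vanishes.

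\section{Modified de Donder gauge and physical states}

We define the {\it modified de Donder gauge} by
\begin{equation}\label{dD}
Q^\sigma\phi=0\,.
\end{equation}
The two conditions are related by $sp(2)$ and are equivalent. On modes with
$\Box_\nu\neq0$ the gauge is reached with
$\xi^\sigma=-\Box_\nu^{-1}Q^\sigma\phi$, since then
$\phi+\delta\phi=\Box_\nu^{-1}\EE\phi$. Solutions are treated below. Adding the
gauge-fixing term $-\half\langle Q^+\phi,Q^-\phi\rangle$ to \rf{Lag} leaves
\begin{equation}
\LL_{total}=\half\sum_n\langle\phi_n,\Box_\nu\phi_n\rangle\,,\qquad
\phi=\sum_{n=-h_1}^{h_1}\phi_n\,,\qquad H\phi_n=n\phi_n\,.
\end{equation}
There are no cross terms, because $\nu$ is symmetric. In the gauge \rf{dD},
equations \rf{eom} become
\begin{equation}\label{dec}
\Bigl(\Box+\partial_z^2-\frac1{z^2}\bigl(\nu_n^2-\tfrac14\bigr)\Bigr)\phi_n=0\,,
\qquad\nu_n=E_0-\frac d2+n\,.
\end{equation}
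The operator in \rf{dec} contains no spin matrices. Hence {\it the equations of
motion decouple for every Young diagram, for massless and massive fields alike}.
By \rf{breaks}, the gauge breaks only the $K^a$ symmetries.

As an example, take the massless field with $Y=(2,1)$, $d\geq5$, for which
$\kappa=d/2$ and $\Sp\cong T_{(2,1)}\oplus T_{(2)}$. As in \rf{branch}, each
$T_\lambda$ splits into traceless $osp(d-1,1|2)$ tensors of shapes $\mu$. For
fixed $\mu$, the operator $B^z$ in \rf{key2} is off-diagonal in $\lambda$, so
the trace of $\nu^2$ is given by the Casimir eigenvalues. Together with
$|n|\leq2$ and $n+|\mu|$ odd, this fixes the Bessel indices:
\[
\begin{array}{c|cccc}
\nu&\frac d2+1&\frac d2&\frac d2-1&\frac d2-2\\[2pt]\hline
\mu&(2)&\ (2,1),\,(1)\ &\ (2),\,(1,1),\,(0)\ &(1)
\end{array}
\]

{\it Physical states}. We now show that the Lagrangian describes the intended
representation. Let
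\begin{equation}
g=\sqrt z\,t^{\nu/2}J_\nu(\sqrt t\,z)\,,\qquad g^{(k)}=\partial_t^kg\,,
\end{equation}
both evaluated at $t=\Box$. We take fields and gauge parameters in the space
$\FF$ of finite sums $\sum_kg^{(k)}\varphi_k(x)$. Here $\varphi_k$ takes values
in the complexification of $\Sp$, and its Fourier transform is smooth with
compact support inside the forward light cone. The terms with $k=0$ are the
positive-frequency wave packets solving \rf{dec}. The terms with $k>0$ are
included to make $\FF$ invariant under $K^a$.

To $\phi\in\FF$ we assign a traceless boundary tensor of shape $Y$,
\begin{equation}\label{pi}
\chi=\pi\varphi_0\,,\qquad\pi:\quad\alpha_i^\sigma\to0\,,\quad
\alpha_i^z\to\alpha_i\partial\,,\quad\zeta_i\to\alpha_i\partial\,,\quad
\alpha_i^a\alpha_{ja}\to0\,.
\end{equation}
In the rest frame of its momentum, $\chi$ splits into $O(d-1)$ components
$\chi_\lambda$, with $\lambda$ as in \rf{branch}.%
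\footnote{For $r=d/2$, the components with $\lambda_r\geq2$ vanish
identically.}
For a massless field, $\chi$ is taken modulo the components with
$\lambda_\ell<h_\ell$. In Appendix C we prove the following statements.

{\it a) Every solution of \rf{eom} in $\FF$ is gauge equivalent to a solution
$g\varphi$ obeying \rf{dD}.}

{\it b) The map \rf{pi} is a bijection from the solutions modulo gauge
transformations onto the tensors $\chi$ with Fourier transforms of the class
just described. Under $so(d,2)$, $\chi$ transforms as a conformal primary of
dimension $d-E_0$.}

{\it c) Up to a positive factor, the Klein--Gordon norm defined by \rf{Lag} is}
\begin{equation}\label{norm}
\|\phi\|^2=\int d^dp\,(-p^2)^\kappa\sum_\lambda\NN_\lambda\,|\chi_\lambda(p)|^2\,.
\end{equation}
{\it It is positive definite. Up to normalization, it equals the norm of the
state $\int d^dx\,\chi\cdot{\cal O}|0\rangle$, where ${\cal O}$ is a primary
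operator of dimension $E_0$ and shape $Y$.}

The physical states thus give the standard momentum-space realization of
$D(E_0,Y)$. For a massless field only the shapes with $\lambda_\ell=h_\ell$
survive. This is the pattern conjectured in Ref.\cite{BMV} and established for
the field equations in Refs.\cite{BMVproof}.

\section{Comparison with other formulations}

We first compare our gauge with the standard one. The field $\Phi$ \rf{Phi} is a
collection of $so(d,1)$ tensors. By \rf{cov}, the two gauges are
\begin{equation}\label{two}
{\bf Q}^\sigma\Phi=0\quad\hbox{(standard)}\,,\qquad
({\bf Q}^\sigma+2M^{\sigma z})\Phi=0\quad\hbox{(modified)}\,.
\end{equation}
The modification has the same form for all diagrams and masses.

For a massless field with $Y=(s)$, only $\lambda=(s)$ survives and $B^\Ah$ acts
as zero. A traceless singlet is
$\Phi=(1-\half\alpha^+\alpha^-\alb^B\alb_B)\Phi_0$, where $\Phi_0$ is the
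double-traceless Fronsdal field \cite{Fronsdal}. We then have
\begin{equation}
M^{+A}\Phi=\alpha^+\bigl(\alb^A-\half\alpha^A\alb^B\alb_B\bigr)\Phi_0\,,
\end{equation}
so that \rf{two} are exactly the two gauge conditions of Ref.\cite{M08}. On
$osp(d-1,1|2)$ tensors of rank $s'$, relation \rf{key2} gives
$\nu^2=(s'+\frac{d-4}2)^2$, again in agreement with Ref.\cite{M08}.

We next compare with the BRST-BV approach. The Casimir eigenvalue of $D(E_0,Y)$
is ${\cal C}_2=\kappa^2-\frac{d^2}4+C_d$. The right-hand side of \rf{key2} is
then $A+\frac14$, where $A$ is the AdS mass operator, Eq.(2.7) of
Ref.\cite{M26}. The defining equations, Eq.(2.8) there, read
\begin{equation}\label{defeq}
[B^\Ah,B^\Bh\}=\Bigl({\cal C}_2-C_{d-1}+\frac{d^2-3d+4}2\Bigr)M^{\Ah\Bh}
-(M^3)^{[\Ah|\Bh\}}\,,
\end{equation}
where the last term is the graded antisymmetric part of the matrix cube. Our
$B^\Ah$ satisfies them.%
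\footnote{The expression for $B^\Ah$ in \rf{key2} is of the type known as the
Gell-Mann formula \cite{Hermann}, and we do not claim it as new. Compare the
massive light-cone solution in Ref.\cite{M99}. A method for solving \rf{defeq}
is also given in Appendix F of Ref.\cite{M26}.}
To check this, put $V^\Ah=M^{\Ah\Bh}X_\Bh$ and
$Z^\Ah=\half[C_{d-1},X^\Ah]=V^\Ah-\frac{d-2}2X^\Ah$. Commuting $C_{d-1}$ with
$[X^\Ah,X^\Bh]=M^{\Ah\Bh}$ gives $[X^\Ah,Z^\Bh]+[Z^\Ah,X^\Bh]=0$. Hence
\[
[B^\Ah,B^\Bh]=\Bigl(\kappa^2-\frac{(d-2)^2}4\Bigr)M^{\Ah\Bh}+[V^\Ah,V^\Bh]\,.
\]
Using $[X^\Ch,V^\Bh]=\eta^{\Bh\Ch}X^2-X^\Bh X^\Ch-(M^2)^{\Bh\Ch}$ and
$(M^2)^{\Ah\Bh}-(M^2)^{\Bh\Ah}=(d-3)M^{\Ah\Bh}$, we find
\[
[V^\Ah,V^\Bh]=X^2M^{\Ah\Bh}+(d-2)(M^2)^{\Ah\Bh}-(M^3)^{\Ah\Bh}
-\eta^{\Ah\Bh}V^\Ch X_\Ch\,.
\]
Antisymmetrizing and using $X^2=C_d-C_{d-1}$ gives \rf{defeq}. Thus $U$
diagonalizes the AdS mass operator for every $Y$, and $\NN$ supplies the kernel
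that makes it symmetric. Appendix B is unchanged if $\ah$ is replaced by a
vector index of $so(d-2)$. The same formulas therefore diagonalize the
light-cone AdS mass operator, and in that case \rf{form} is positive definite on
$\Sp$.

In summary, decoupling in the modified de Donder gauge holds for all unitary
bosonic massless and massive fields in AdS. The Bessel index is $E_0-d/2$ plus
the weight of a single generator $H$, so the gauge-fixed propagators are those
of scalar fields. We have not treated fermionic fields, non-unitary fields, or
actions for a single chirality when $r=d/2$. It would be interesting to extend
the operators $U$ and $\NN$ to these cases.

\appendix

\section{Notation}

The metric is $ds^2=(dx^adx_a+dz^2)/z^2$, with $a=0,\ldots,d-1$ and mostly
positive $\eta^{ab}$. We use $A=(a,z)$, $\Box=\partial^a\partial_a$,
$x\partial=x^a\partial_a$, $\alpha_i\partial=\alpha_i^a\partial_a$. The indices
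$\sigma,\tau=\pm$ are odd, with $\eta^{+-}=-\eta^{-+}=1$, and $(-)^{\Ah\Bh}=-1$
only when both indices are odd. Indices are lowered with the inverse matrix,
$V_\Ah=\eta_{\Ah\Bh}V^\Bh$. Thus $V^\sigma V'_\sigma=V^-V'^+-V^+V'^-$ and
$\eta^{\ah\bh}\eta_{\ah\bh}=d-2$. Repeated indices $i,j$ on operators are
summed.

The oscillators obey $[\alb_i^\Ah,\alpha_j^\Bh\}=\delta_{ij}\eta^{\Ah\Bh}$ and
$[\bar\zeta_i,\zeta_j]=\delta_{ij}$. The Fock product is the graded symmetric
bilinear form for which the vacuum has unit norm and the graded transposition
$\top$ exchanges barred and unbarred oscillators. Hence $M^\top=-M$ and
$X^\top=X$. For any vector operator $V$ we have
\begin{equation}\label{vec}
[M^{\Ah\Bh},V^\Ch\}=\eta^{\Bh\Ch}V^\Ah-(-)^{\Ah\Bh}\eta^{\Ah\Ch}V^\Bh\,,\qquad
\{M^{\sigma A},M^{\tau B}\}=-\eta^{AB}M^{\sigma\tau}-\eta^{\sigma\tau}M^{AB}\,.
\end{equation}
Identities written with ordinary commutators are understood with each free
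index contracted with an auxiliary vector whose $\pm$ components anticommute.
This removes all signs due to the grading.

Let $\tsf_{ij}$, $\nsf_{ij}$ be built from $\alpha^\ah$, from $\alpha^\Ah$, or
from $\alpha^\Ah$ and $\zeta$. The respective superdimensions are
$N=d-2,\,d-1,\,d$, and the quadratic Casimir operators of the corresponding
$osp$ algebras are
\begin{gather}
C_N=\nsf_{ij}\nsf_{ji}+(N-r-1)\nsf_{ii}-\tsf_{ij}^\top\tsf_{ij}\,,
\label{Cas}\\
C_{d-1}=C_{d-2}-M^{\ah z}M_\ah{}^z\,,\qquad C_d=C_{d-1}+X^\Ah X_\Ah\,.
\label{Cas2}
\end{gather}
On traceless tensors of shape $\lambda$,
$C_N=\sum_{(i,j)\in\lambda}(2j-2i+N-1)$. From \rf{vec},
\begin{equation}\label{CV}
\half[C_{d-2},V^\ah]=M^{\ah\bh}V_\bh-\frac{d-3}2V^\ah\,,\qquad
\half[C_{d-1},V^\Ah]=M^{\Ah\Bh}V_\Bh-\frac{d-2}2V^\Ah\,.
\end{equation}
In terms of $u_i=(\zeta_i+\alpha_i^z)/\sqrt2$ and
$v_i=(\zeta_i-\alpha_i^z)/\sqrt2$,
\begin{gather}
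H=u_i\bar u_i-v_i\bar v_i\,,\qquad
\sqrt2\,W^\ah=u_i\alb_i^\ah+\alpha_i^\ah\bar v_i\,,\qquad
\sqrt2\,F^\ah=\alpha_i^\ah\bar u_i+v_i\alb_i^\ah\,,
\label{uv}\\
[F^\ah,F^\bh\}=0\,,\qquad[F^\ah,W^\bh\}=\half(M^{\ah\bh}-\eta^{\ah\bh}H)\,.
\label{FW}
\end{gather}
A tensor of shape $Y$ carries at most $h_1$ indices along any one even
direction. This gives $|H|\leq h_1$ on $T$.

\section{Properties of the spin operators}

{\it Decomposition of $T$}. We adapt the usual dual pair argument \cite{Howe}.
It needs a check here, since $osp$ representations need not be completely
reducible. Consider a Fock space $\PP$ with $r$ families of oscillators and
superdimension $N\geq2r-1$. The operators $\tsf$, $\tsf^\top$,
$\nsf_{ij}+\frac N2\delta_{ij}$ generate $sp(2r)$, and \rf{Cas} is its Casimir
operator up to a constant. Let $R_\lambda$ be the $gl(r)$ module of shape
$\lambda$, and let $\VV_\lambda=\mathbb R[\tsf^\top]\otimes R_\lambda$ be the
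induced $sp(2r)$ module.

Every $gl(r)$ type $\mu$ above the bottom level of $\VV_\lambda$ is obtained by
adding at least two boxes to $\lambda$. On it, \rf{Cas} gives
\[
\tsf_{ij}^\top\tsf_{ij}=\sum_{(i,j)\in\mu/\lambda}(2j-2i+N-1)>0\,,
\]
because each term is nonnegative and only the box $(r,1)$ can give zero. So
$\VV_\lambda$ has no traceless vectors above its bottom level and is
irreducible. It follows that
\begin{equation}\label{Fischer}
\PP=\bigoplus_\lambda T^{(N)}_\lambda\otimes\VV_\lambda\,,
\end{equation}
where $T^{(N)}_\lambda$ consists of the traceless $gl(r)$ highest vectors of
weight $\lambda$. Indeed, the natural map from right to left is injective, since
a vector of lowest degree in its kernel would be traceless. It is onto by
induction on the degree. In each degree, the induction hypothesis and
injectivity show that the image of the $\tsf^\top_{ij}$ contains no nonzero
traceless vector. The traceless vectors form the orthogonal complement of this
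image, so the two subspaces span. This also shows that the Fock product is
nondegenerate on $T^{(N)}_\lambda$.

Since $2r\leq d$, we may apply \rf{Fischer} both to the full Fock space, with
$N=d$, and to the Fock space of the $\alpha^\Ah$, with $N=d-1$. We mark the
latter case by primes. The full space is the sum of the subspaces
$T_\lambda^{(d-1)}\otimes\VV'_\lambda\otimes\mathbb R[\zeta]$, each invariant
under the unprimed $sp(2r)$. The traceless part of such a subspace is isomorphic
to its quotient by the image of
$\tsf^\top_{ij}=\tsf'^\top_{ij}-\zeta_i\zeta_j$, which is
$T_\lambda^{(d-1)}\otimes R_\lambda\otimes\mathbb R[\zeta]$. By the Pieri rule,
$R_\lambda\otimes\mathbb R[\zeta]$ contains $R_Y$ once if
$h_i\geq\lambda_i\geq h_{i+1}$, and does not contain it otherwise. This proves
\rf{branch}, with $T_\lambda\cong T_\lambda^{(d-1)}$.

Commuting $\tsf'$ to the right and $\tsf'^\top$ to the left reduces matrix
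elements between these subspaces to matrix elements between $\tsf'$-traceless
vectors. An operator linear in $\alpha,\alb$ stays linear in this process. By
$gl(r)$ covariance, {\it the $T_\lambda$ are mutually orthogonal, and $X^\Ah$
connects only diagrams that differ by one box}.

{\it Proof of \rf{key1}}. Relations \rf{key1}--\rf{key3} are rational in
$\kappa$ and regular for $\kappa>h_1-1$, so it suffices to prove them for
generic $\kappa$. We suppress the index $\ah$. From \rf{FW} and
$[\Sigma,H]=2\Sigma$ we get $[\Sigma,[\Sigma,W]]=-2F\Sigma$, and hence
\begin{equation}\label{SkW}
\Sigma^kW=W\Sigma^k+k[\Sigma,W]\Sigma^{k-1}-k(k-1)F\Sigma^{k-1}\,.
\end{equation}
We must show that $(F-W)U=U(\Wb-W)$. The terms that raise $\nu$ agree. The terms
on the right that lower $\nu$ by $2k-1$, $k\geq1$, are
\begin{equation}\label{order}
f_{k-1}F\Sigma^{k-1}+\Bigl(\frac{f_{k-1}}{\nu+2k-1}-f_k\Bigr)\Sigma^kW
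-w\,\Sigma^{k-1}W\Sigma\,,\qquad w\equiv\frac{f_{k-1}}{\nu+2k-2}\,.
\end{equation}
The bracket equals $w(k-1)/k$. When \rf{SkW} is inserted, the terms with
$[\Sigma,W]$ cancel and \rf{order} becomes
\[
(\nu+k-1)w\,F\Sigma^{k-1}-\frac wk\,W\Sigma^k
=f_{k-1}(\nu+1)F\Sigma^{k-1}-f_k(\nu-1)W\Sigma^k\,.
\]
These are the corresponding terms of $(F-W)U$.

{\it Proof of \rf{key2}}. Since $k(\nu+k)f_k(\nu)=f_{k-1}(\nu+2)$, we have
\[
U\nu^2-\nu^2U=\sum_k4k(\nu+k)f_k\Sigma^k=4\Sigma U\,.
\]
Thus $U\nu^2U^{-1}=(\kappa+H)^2+(X^\ah+M^{\ah z})(X_\ah+M_\ah{}^z)$. Relation
\rf{key2} now follows from \rf{Cas2} and
$[C_{d-1},H]=-X^\ah M_\ah{}^z-M^{\ah z}X_\ah$.

{\it Proof of \rf{key3}}. The operator $\NN$ commutes with $M^{\Ah\Bh}$, and $U$
commutes with $M^{\ah\bh}$. Hence $M^{\ah\bh}$ and $L^\ah$ are antisymmetric for
\rf{form}. Let $\lambda$ be $\lambda'$ with the box $(i,j)$ added. The two
eigenvalues of $C_{d-1}$ differ by $2c_{ij}$. The block of $B^z$ from
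$T_{\lambda'}$ to $T_\lambda$ is therefore $(\kappa-c_{ij})H$, and the opposite
block is $(\kappa+c_{ij})H$. By \rf{form},
\begin{equation}\label{rec}
(\kappa-c_{ij})\NN_\lambda=(\kappa+c_{ij})\NN_{\lambda'}\,,
\end{equation}
so $\NN B^z$ is symmetric for the Fock product. By \rf{key2}, $\nu^2$ is then
symmetric for \rf{form}. For generic $\kappa$, $\nu$ is a polynomial in $\nu^2$,
so $\nu^\dagger=\nu$. The part of $L^\dagger=-L$ that lowers $\nu$ now gives
$W^\dagger=\Wb$.

\section{Solutions modulo gauge transformations}

{\it Reduction to the boundary}. The Bessel recurrences give $e^\ah g=gW^\ah$,
$\eb^\ah g=tg\Wb^\ah$ and $\MM^2g=tg$. Differentiating in $t$, we obtain
\begin{gather}
Q^\ah g^{(k)}=g^{(k)}q^\ah+kg^{(k-1)}\Wb^\ah\,,\qquad
\Box_\nu g^{(k)}=-kg^{(k-1)}\,,
\label{Qg}\\
q^\ah\equiv M^{\ah b}\partial_b+W^\ah+\Box\Wb^\ah\,.
\end{gather}
The second relation in \rf{Qg} shows that $\phi\in\FF$ determines the
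$\varphi_k$ uniquely. We also have
\begin{gather*}
x^ag=gx^a-2g'\partial^a\,,\qquad z\partial_zg=(\half-\nu)g+2tg'\,,\\
z^2g=4(\nu-1)g'-4tg''\,,\qquad zL^ag=2\nu g\Wb^a-2g'(W^a+t\Wb^a)\,.
\end{gather*}
These identities and their $t$-derivatives show that $\FF$ is $so(d,2)$
invariant. They give $Dg=g(x\partial+\frac d2-\nu)$ and
\begin{equation}\label{Kg}
K^ag=g\bigl(K^a_{d/2-\nu}+2\nu\Wb^a\bigr)-2g'q^a\,,\qquad
K^a_\Delta\equiv-\half x^2\partial^a+x^a(x\partial+\Delta)+M^{ab}x_b\,.
\end{equation}

{\it Properties of $\pi$}. We first work in $T$. Write $\simeq$ for equality
modulo terms with $v_i$, $\alpha_i^\sigma$ or $\alpha_i^a\alpha_{ja}$ on the
left. Such terms are annihilated by $\pi$. With a dot denoting contraction over
$\ah$, \rf{uv} gives
\[
2\Sigma=\alpha_i\!\cdot\!\alpha_j\,\bar u_i\bar u_j
+v_j\bigl(2\alpha_i\!\cdot\!\alb_j+(d-2)\delta_{ij}\bigr)\bar u_i
+v_iv_j\,\alb_i\!\cdot\!\alb_j\,.
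\]
Thus $\Sigma\simeq0$, $U^{\pm1}\simeq1$, $\nu\simeq\kappa+u_i\bar u_i>0$, and
\begin{equation}\label{piW}
\sqrt2\,\nu\Wb^\ah\simeq\sqrt2\,(\nu F^\ah-W^\ah\Sigma)\simeq
\Bigl((\kappa+1-\tfrac d2)\alpha_i^\ah
-\alpha_j^\ah\,\alpha_i\!\cdot\!\alb_j\Bigr)\bar u_i\,.
\end{equation}
In particular $\Wb^\sigma\simeq0$ and
$q^\sigma\simeq(u_i/\sqrt2-\alpha_i\partial)\alb_i^\sigma$. Since $\pi$ sends
$u_i$ to $\sqrt2\,\alpha_i\partial$, we get
\begin{equation}\label{piq}
\pi\Wb^\sigma=0\,,\qquad\pi q^\sigma=0\,.
\end{equation}
By \rf{Qg}, $\chi$ is therefore gauge invariant. Next,
\[
K^a_{\Delta+1}\,\alpha_i\partial\simeq\alpha_i\partial\,K^a_\Delta
-\Delta\alpha_i^a-\alpha_j^a\,\alpha_i\!\cdot\!\alb_j\,.
\]
Use this to move $K^a_{d/2-\kappa}$ through a product of $k$ factors
$\alpha_i\partial$, and move each resulting $\alb_j$ to the right. For the $l$-th
factor from the right, the coefficient of $-\alpha_i^a$ is
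$(\frac d2-\kappa-k+l-1)+(k-l)=\frac d2-\kappa-1$. The second bracket comes from
the $\alb_j$ produced by the $k-l$ factors on its left. Comparison with
\rf{piW} gives
\begin{equation}\label{inter}
\pi\bigl(K^a_{d/2-\nu}+2\nu\Wb^a\bigr)=K^a_{d-E_0}\,\pi\,.
\end{equation}
The analogous relations for $P^a$, $J^{ab}$ and $D$ are immediate.

{\it Fixed momentum}. This step is the quartet argument of Refs.\cite{SZ,BBG}.
Take a mode $e^{ipx}\varphi$ in its rest frame, $p^0=m>0$, and put
$\Psi=U(-im)^H\varphi$. By \rf{key1}, $q^\sigma$ acts on $\Psi$ as
$im(M^{\sigma z}-M^{\sigma0})$. These two operators generate a Grassmann algebra
$\Lambda$. The map $\pi$ now replaces $\zeta_i$ and $\alpha_i^z$ in $\Psi$ by
$\alpha_i^0$. For a module $E$ of $\Lambda$ and $sp(2)$, let $\Hsf(E)$ be the
space of singlets with $q^+q^-\Psi=0$, modulo the vectors
$q^\sigma\epsilon_\sigma$.

Let $\PP$ be the full Fock space and $\PP_\perp$ the subspace generated by
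$\zeta_i$ and $\alpha_i^I$, $I=1,\ldots,d-1$. It is annihilated by $q^\sigma$.
For each $i$, the other four oscillators span a free $\Lambda$-module,
$\alpha^z\mapsto\alpha^\pm\mapsto\alpha^z-\alpha^0$. Tensor products with a free
$\Lambda$-module are free, and so are direct summands of free modules. Hence
$\PP$ is the sum of $\PP_\perp$ and a free module. In a free module the kernel
of $q^+q^-$ is the sum of the images of $q^+$ and $q^-$. By complete
reducibility under $sp(2)$, a singlet in this sum has the form
$q^\sigma\epsilon_\sigma$ with $\epsilon^\sigma$ a doublet. Thus
$\Hsf(\PP)=\PP_\perp$.

Both $sp(2r)$ algebras of Appendix B commute with $q^\sigma$ and
$M^{\sigma\tau}$. They act on $\Hsf(\PP)$ as the corresponding algebras of
$\PP_\perp$, which have the same $N=d$ and $N=d-1$. Applying $\Hsf$ to the
direct sums \rf{Fischer} therefore gives $\Hsf(T)=T\cap\PP_\perp$, and
$\Hsf(T_\lambda)$ is its $O(d-1)$ component of shape $\lambda$. The replacement
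$\zeta_i\to\alpha_i^0$ turns \rf{Tdef} into the definition of a traceless
Lorentz tensor of shape $Y$. So $\pi$ maps $\Hsf(T)$ bijectively onto these
tensors, and $\Hsf(T_\lambda)$ onto the components $\chi_\lambda$.

All $O(d-1)$ shapes occurring in $T_\lambda$ are contained in $\lambda$. For a
massless field, $\pi$ thus sends $T_{null}$ into the components with
$\lambda_\ell<h_\ell$, and is well defined on $\Sp$ with the convention of
Section 4. In all cases, {\it $\pi$ is a bijection from $\Hsf(\Sp)$ onto the
tensors $\chi(p)$, and each class has a representative with
$q^\sigma\varphi=0$}. The problem for $\Psi$ does not depend on $m$, and the
boost to the rest frame can be chosen smoothly. So all choices can be made
smoothly in $p$.

{\it Proof of a) and b)}. Let $\phi=\sum_{k\leq n}g^{(k)}\varphi_k$ solve
\rf{eom}. The coefficient of $g^{(n)}$ gives $q^+q^-\varphi_n=0$. If $n\geq1$,
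the coefficient of $g^{(n-1)}$ gives
\[
n\varphi_n=q^+q^-\varphi_{n-1}+n(q^+\Wb^-+\Wb^+q^-)\varphi_n\,.
\]
By \rf{piq}, $\pi\varphi_n=0$, so $\varphi_n=q^\sigma\epsilon_\sigma$. The gauge
parameter $-2g^{(n)}\epsilon^\sigma$ removes this term. Repeating the step, we
reach $n=0$, and one more gauge transformation gives $q^\sigma\varphi_0=0$. This
proves a). The bijection in b) follows from the result at fixed momentum. The
transformation law follows from \rf{Kg} and \rf{inter}.

{\it Proof of c)}. In the gauge \rf{dD}, the second term of \rf{Lag} does not
contribute to the conserved current. The norm is thus proportional to
$i\int d^{d-1}x\,dz\,(\langle\phi^*,\partial_0\phi\rangle
-\langle\partial_0\phi^*,\phi\rangle)$. We use
$\int_0^\infty dz\,zJ_\nu(mz)J_\nu(m'z)=\delta(m-m')/m$, valid for $\nu>-1$.
The norm becomes a positive multiple of
$\int d^dp\,m^{2\kappa}(\Psi^*,\NN\Psi)$. The vectors $q^\sigma\epsilon_\sigma$
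are orthogonal to all vectors annihilated by $q^\pm$. Each component
$\Psi_\lambda$ can therefore be replaced by its representative in $\PP_\perp$,
where the Fock product is positive. This gives \rf{norm}.

It remains to compare with the two-point function of ${\cal O}$. The
computation is standard; for its Euclidean counterpart and the method of
recurrences see Refs.\cite{ABF,BOO}. In the rest frame, Poincar\'e, parity and
scale invariance give the kernel
$G(p)=m^{2\kappa}\sum_\lambda(-)^{|Y/\lambda|}G_\lambda\Pi_\lambda$. Here
$\Pi_\lambda$ projects on $\chi_\lambda$ and the sign accounts for the timelike
indices. The Ward identity for $K^a_{E_0}$ is
\[
\bigl(\half p^a\partial_p^2-(p\partial_p+d-E_0)\partial_p^a
+M^{ab}\partial_{p\,b}\bigr)G=0\,.
\]
Take $a=I$. Using Lorentz covariance, $m\partial_p^IG=-[M^{0I},G]$, and the
$so(d-1)$ version of \rf{CV}, we obtain
\[
\bigl[\kappa M^{0I}-\half[C_{d-1},M^{0I}]\,,\,G\bigr]=2\kappa M^{0I}G\,.
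\]
By the Gelfand--Tsetlin formulas, $M^{0I}$ has a nonzero block between any two
occurring diagrams that differ by one box. Hence $G_\lambda$ obeys \rf{rec}.
Since $\kappa+c_{ij}>0$, this determines all $G_\lambda$ from the largest
occurring diagram, and $G_\lambda={\rm const}\cdot\NN_\lambda$. The constant can
vanish only if $\Box{\cal O}=0$, which happens only for singletons
\cite{Siegel89}. This completes the proof.

\end{document}
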